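\documentclass[11pt,reqno,tbtags]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\dks}{d_{\mathrm{KS}}}
\newcommand{\BF}{\texttt{Best Fit}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Central Limit Theorem for Best Fit Bin Packing}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

Let $B_n$ be the number of unit bins into which \BF{} packs $n$ items with
independent uniform sizes, and let $W_n$ be the space left empty in these bins.
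By work of Shor and of Leighton and Shor, the mean of $W_n$ is of order
$n^{1/2}(\log n)^{3/4}$.

We determine the fluctuations. The variances of $B_n$ and $W_n$ are asymptotic
to $n/8$ and $n/24$, and both variables are asymptotically normal, with rate
$O((\log n)^{\eps-1/2})$ in the Kolmogorov--Smirnov distance for every
$\eps>0$. The results extend to all size densities that are symmetric about
$1/2$ and bounded away from $0$ and $\infty$, and the constant $1/8$ is the same
for all of them. The main step is to express $B_n$ through a maximum up-right
matching with an error of only $O(n^{0.46})$.

\bigskip
{\small
\noindent\emph{AMS subject classifications.} Primary 68W40; secondary 60F05,
60D05, 68W27.

\medskip
\noindent\emph{} }

\section{Introduction and summary}\label{S:intro}

In this paper we find the asymptotic variance and the limiting distribution of
the number of bins used by the packing algorithm \BF{} on a random list. We
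first recall the algorithm and its average-case analysis, and then describe our
results.

Items with sizes $s_1,s_2,\ldots$ in $(0,1)$ arrive one at a time and must be
placed at once in bins of capacity~$1$. The unused capacity of a bin is its
\emph{gap}. \BF{} puts each item in the bin with the smallest gap that can hold
it, and opens a new bin if there is no such bin. Let $B_n$ be the number of bins
after $n$ items, and let
$$
W_n:=B_n-\sum_{i=1}^n s_i
$$
be the \emph{waste}. The worst case was analyzed by Johnson, Demers, Ullman,
Garey and Graham~\cite{JDUGG}. In the standard average-case model the $s_i$ are
independent and uniform on $(0,1)$; see \cite{CJLS,CL} for surveys. For this
model Shor~\cite{Shor} and Leighton and Shor~\cite{LS} proved that
\begin{equation}\label{known}
\EE W_n=\EE B_n-\tfrac n2=\Theta\bigl(n^{1/2}(\ln n)^{3/4}\bigr).
\end{equation}
The corresponding order for \texttt{First Fit} is $n^{2/3}$ \cite{Shor,CJSW}.

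Distributional results are available for \texttt{Next Fit}, which keeps only
one bin open and is therefore governed by a one-dimensional Markov chain
\cite{CSHY,Hofri}. For \BF, as far as we know, neither a limit law nor the order
of the variance has been found. The difficulty can be seen in the proof
of~\eqref{known}. Shor compares \BF{} with a variant that closes a bin as soon as
it receives an item smaller than $1/2$. The variant solves the up-right matching
problem of Karp, Luby and Marchetti-Spaccamela~\cite{KLM}. But the comparison
loses a constant factor in the waste, and this loss is of larger order than the
fluctuations we are after.

We work with slightly more general sizes. Throughout, the $s_i$ are independent,
with distribution function $F$ and a density $\varphi$ that satisfies, for some
constant~$\kappa$,
\begin{equation}\label{density}
\varphi(s)=\varphi(1-s),\qquad \kappa^{-1}\le\varphi(s)\le\kappa,\qquad 0<s<1.
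\end{equation}

Call an item \emph{large} if its size exceeds $1/2$ and \emph{small} otherwise.
Pair as many large items as possible with later small items that fit beside
them, and let $D_n$ be the number of large items left over. In
Section~\ref{S:compare} we show that, in every $L^p$ with $p<\infty$,
$$
B_n=\tfrac12(n+D_n)+O\bigl(n^{9/20}(\ln n)^{3/4}\bigr).
$$
This is the main step. It accounts for everything that distinguishes \BF{} from
a matching, namely bins with three or more items, bins opened by a small item
and then given a large one, and the effect of these on all later decisions. In
Section~\ref{S:sum} we show that $D_n-\EE D_n$ is close to a sum of independent
variables.

In Section~\ref{S:KS} we combine the two approximations. We obtain
$$
\Var B_n\sim\frac n8,\qquad
\Var W_n\sim\left(\frac1{24}+\int_0^1\bigl(F^{-1}(u)-u\bigr)^2\,du\right)n,
$$
and we prove that $B_n$ and $W_n$ are asymptotically normal. The relative error
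in the variances and the Kolmogorov--Smirnov distance to the normal law are both
$$
O\bigl((\ln n)^{\eps-1/2}\bigr)
$$
for every $\eps>0$. We do not know whether this rate is sharp. The variables are
centered at their means, about which we need no more than~\eqref{known}.

In Section~\ref{S:joint} we find the joint limit law of the numbers of bins at
several times. It is Gaussian, but its increments are not independent.

The letters $c$ and $C$ denote positive constants. They, and the constants in
$O(\cdot)$, may depend on $F$ and on fixed parameters such as $p$ and $\eps$. We
write $\|\cdot\|_p$ for the $L^p$-norm, $1\le p<\infty$, and we assume that $n$
is large whenever this is needed.

\subsection{Preliminaries}\label{S:prel}

We represent the list by signed points, as in \cite{KLM,Shor}. Let $G:=2F$ on
$[0,1/2]$. This is an increasing bijection onto $[0,1]$, and
\begin{equation}\label{lip}
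2\kappa^{-1}|y-y'|\le|G(y)-G(y')|\le2\kappa|y-y'|.
\end{equation}
Item $i$ has \emph{sign} $\xi_i:=+1$ if it is large and $\xi_i:=-1$ if it is
small, and it has \emph{position} $x_i:=G(\min(s_i,1-s_i))$. By
\eqref{density}, the signs are fair and independent of the positions, which are
uniform on $(0,1)$. A small item fits beside a large one precisely when its
position is no greater than that of the large one.

Let the arrival times $t_1<\dots<t_n$ be the order statistics of $n$ uniform
variables on $(0,n)$, independent of the sizes. The points $(x_i,t_i)$, with
their signs, will be called the \emph{input}. Let $\Pi$ be a Poisson process of
unit intensity in the plane with independent fair signs. The input is
distributed as the restriction of $\Pi$ to $Q_n:=(0,1]\times(0,n]$, conditioned
to have $n$ points.

For any configuration of signed points, let $S(A)$ be the sum of the signs in
the set~$A$. All rectangles are of the form $R=(a,b]\times(s,t]$, and $|R|$ is
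the area. An \emph{upper-left set} of $R$ is a set
$$
U_f:=\{(x,u)\in R:u>f(x)\},\qquad f:[a,b]\to[s,t]\text{ nondecreasing}.
$$
Both $\emptyset$ and $R$ are upper-left sets. A set of configuration points in
$R$ is cut out by some $U_f$ if and only if, together with any point, it
contains all the points in $R$ that are later and further left. Define
$$
D(R):=\max_f S(U_f).
$$
The deficiency form of Hall's theorem shows that $D_n=D(Q_n)$ for the input.

We shall use the following known result. For $k$ independent uniform points in a
rectangle $R$, with independent fair signs,
\begin{equation}\label{LS}
\EE D(R)=\Theta\bigl(k^{1/2}(\ln k)^{3/4}\bigr).
\end{equation}
The lower bound is due to Shor~\cite{Shor}, and the upper bound to Leighton and
Shor~\cite{LS} and to Rhee and Talagrand~\cite{RT}. (The usual statement is
about the total number of points left unmatched by a maximum up-right matching.
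After a reflection this number is $2D(R)-S(R)$, which has mean $2\EE D(R)$.)

For $\Pi$, the law of $D(R)$ depends only on $|R|$. Put $g(r):=\EE D(R)$ when
$|R|=r^2$. By~\eqref{LS},
\begin{equation}\label{gbound}
c\,r(\ln r)^{3/4}\le g(r)\le C\,r(\ln r)^{3/4},\qquad r\ge2.
\end{equation}
Upper-left sets of $(0,r]^2$ and $(r,r+r']^2$, together with the rectangle
$(0,r]\times(r,r+r']$, form an upper-left set of $(0,r+r']^2$. Hence
\begin{equation}\label{super}
g(r+r')\ge g(r)+g(r').
\end{equation}
In particular $g$ is nondecreasing, since $g\ge0$.

We need two simple lemmas. The first is a standard concentration estimate.

\begin{lemma}\label{L:conc}
Let $Z$ be a function of the points of $\Pi$ in a set of area at most $\alpha$,
where $\alpha\ge1$. Suppose that adding a point changes $Z$ by at most~$1$. Then
$$
P(|Z-\EE Z|\ge u)\le C\exp\bigl(-c\min(u^2/\alpha,u)\bigr),\qquad u>0,
$$
and thus $\|Z-\EE Z\|_p=O(\alpha^{1/2})$ for every $p$.
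\end{lemma}

\begin{proof}
Let $N$ be the number of points in the set. Given $N$, the points are
independent, and replacing one changes $Z$ by at most~$2$. By the bounded
differences inequality~\cite{McD}, $|Z-\EE(Z\,|\,N)|\ge u/2$ has conditional
probability at most $2e^{-u^2/(8N)}$. Further, $\EE(Z\,|\,N)$ is a $1$-Lipschitz
function of $N$, so it differs from $\EE Z$ by at most
$|N-\EE N|+\alpha^{1/2}$. The result follows from the Chernoff bounds for~$N$.
\end{proof}

Next, take a finite configuration in $Q_n$ with distinct positions and distinct
times. Its \emph{queue} is a set of positions, initially empty, that is updated
by the points in order of time. A plus point at position $x$ adds $x$ to the
queue. A minus point at position $x$ removes the smallest member greater than
$x$; if there is none, it does nothing and is said to \emph{overflow}. Write
$\Gc(t)$ for the queue at time~$t$. The second lemma expresses the known fact
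that this greedy rule produces a maximum matching \cite{KLM,Shor}.

\begin{lemma}\label{L:queue}
\textup{(i)} The number of members of $\Gc(t)$ in $(0,b]$ is
$D((0,b]\times(0,t])$.

\textup{(ii)} The total number of overflows is
$D(Q_n)-S(Q_n)=\max_f\bigl(-S(Q_n\setminus U_f)\bigr)$.

\textup{(iii)} If one set of positions is contained in another, this remains
true after both are updated by the same point.
\end{lemma}

\begin{proof}
Let $m(b)$ denote either side in (i), and let a point arrive at position $x$.
Nothing changes for $b<x$. For $b\ge x$ we claim that $m(b)$ becomes $m(b)+1$ if
the sign is plus, and $\max(m(x),m(b)-1)$ if it is minus. For the queue this is
immediate. For $D$ it holds because the admissible sets of points are now the
old admissible sets with the new point added, and the old admissible sets that
lie to the left of~$x$. Thus (i) follows by induction.

For (ii), the final size of the queue is $S(Q_n)$ plus the number of overflows.
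For (iii), if the member removed from the larger set belongs to the smaller set,
then it is removed from that set too.
\end{proof}

\section{Comparing $B_n$ with $D_n$}\label{S:compare}

The purpose of this section is to prove the following estimate.

\begin{theorem}\label{T:compare}
With probability at least $1-\exp(-c(\ln n)^{3/2})$,
\begin{equation}\label{compare}
\bigl|B_n-\tfrac12(n+D_n)\bigr|\le C\,n^{9/20}(\ln n)^{3/4}.
\end{equation}
Consequently, $\|B_n-\frac12(n+D_n)\|_p=O(n^{9/20}(\ln n)^{3/4})$ for every $p$.
\end{theorem}

\begin{proof}
The second assertion follows from the first because $0\le B_n,D_n\le n$. For the
first, we show that after a short initial period \BF{} always has a gap in every
short interval. It then behaves like the queue except near positions $0$
and~$1$, and the corrections there can be computed.

Set
$$
\lambda:=(\ln n)^{3/4},\qquad \delta:=n^{-1/10},\qquad
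\tau_0:=n^{1/5},\qquad \tau_1:=n^{2/5},
$$
and, for a rectangle $R$,
$$
\psi(R):=\lambda\,\max\bigl(|R|,n^{1/20}\bigr)^{1/2}.
$$
Call a configuration \emph{$\eta$-regular} if, for every rectangle
$R\subseteq Q_n$,
$$
\bigl|D(R)-g(|R|^{1/2})\bigr|\le\eta\psi(R)\qquad\text{and}\qquad
|S(R)|\le\eta\psi(R).
$$
Let $L(R)$ be the greatest length of a chain of input points in $R$ that
increases in both coordinates. We use two lemmas, which are proved at the end of
the section.

\begin{lemma}\label{L:regular}
Fix $\eta>0$. With probability at least $1-\exp(-c\lambda^2)$, the input is
$\eta$-regular, $L(R)\le\eta\psi(R)$ for every rectangle $R\subseteq Q_n$, and at
most $2\tau_1$ items arrive by time $\tau_1$.
\end{lemma}

\begin{lemma}\label{L:dense}
There is an absolute constant $\eta_0>0$ such that the following holds for large
$n$. Run the queue of an $\eta_0$-regular configuration, starting empty at time
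$s$. If $s+n^{7/20}\le t\le n$, then at time $t$ the queue meets $(b-\delta,b]$
for every $b\in[\delta,1]$.
\end{lemma}

Fix a small $\eta\le\eta_0/3$ and assume the event in Lemma~\ref{L:regular}. We
also exclude ties, which have probability zero. The rest of the argument is
deterministic.

Call a bin \emph{light} while its gap exceeds $1/2$. A light bin contains only
small items. There is never more than one, since any small item fits in an
existing light bin. Let $\Bc(t)$ be the set of values $G(y)$, where $y$ runs
through the gaps of the other bins at time $t$. An item with position $x$ is
treated as follows.

\begin{itemize}
\item If it is small and $\Bc$ has a member greater than $x$, it goes in the bin
of the smallest such member. That member is replaced by a smaller one, which we
call a \emph{residue}.
\item If it is small and there is no such member, it \emph{overflows}. It goes
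in the light bin, or opens a light bin if none exists.
\item If it is large and fits in the light bin, it goes there, and we say that
it is \emph{absorbed}. Any other large item opens a bin, and $x$ is added to
$\Bc$.
\end{itemize}
When a bin ceases to be light, it contributes a new member to $\Bc$, which we
also call a residue. Thus $\Bc$ is exactly the queue of a modified
configuration. The modification deletes the absorbed items and inserts a plus
point for each residue, just after the arrival that creates it.

The \emph{partner} of an absorbed item $(x,t)$ is the small item $(x',t')$ that
opened its bin. Then $x'<x$ and $t'<t$. Let $t^+$ be a time slightly after $t$
and before the next arrival. Since there is only one light bin at a time, the
intervals $[t',t^+]$ of different pairs are disjoint. This has the following
consequence.

\begin{quote}
$(*)$\ \ Let $U$ be an upper-left set of a rectangle $R$. There are at most
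$L(R)$ pairs for which $(x',t')\in R\setminus U$ while $(x',u)\in U$ for some
$u\in[t',t^+]$.
\end{quote}
Indeed, take two such pairs, numbered in order of time. Then $(x_1',u_1)\in U$,
$(x_2',t_2')\in R\setminus U$ and $t_2'>u_1$. This forces $x_2'>x_1'$, so the
partners form an increasing chain. The point of $(*)$ is that $L(R)$ is smaller
than $D(R)$ by a factor of order $\lambda$, however many items are absorbed.

\medskip
\emph{Step 1: every item that overflows after time $\tau_0$ has size greater
than $1/4$.}
Let $\Gc$ be the queue of the input, and let $\Gc'$ be the queue of the input
with all absorbed items and their partners deleted. We claim that
\begin{equation}\label{sandwich}
\Gc'(t)\subseteq\Bc(t)\cap\Gc(t).
\end{equation}
Argue by induction over the arrivals. When an absorbed item arrives, $\Gc'$ is
unchanged and the other two sets grow. When a partner with position $x'$
arrives, $\Gc'$ and $\Bc$ are unchanged. The set $\Gc$ may lose a member greater
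than $x'$, but $\Bc$ has no such member, and hence neither has $\Gc'$. All other
arrivals are covered by Lemma~\ref{L:queue}(iii), since residues only enlarge
$\Bc$.

Let $t\ge\tau_0$ and $R:=(0,1]\times(0,t]$, and let $U$ attain $D(R)$ for the
input. Deleting a pair lowers $S(U)$ only if the absorbed item is in $U$ and its
partner is not. Since $x'<x$, every such pair is counted in $(*)$. By
Lemma~\ref{L:queue}(i), $\Gc'(t)$ therefore has at least $D(R)-L(R)$ members.
Put $x_*:=G(1/4)<1$. By \eqref{sandwich}, at most $D((0,x_*]\times(0,t])$ of
these members lie in $(0,x_*]$. So the number in $(x_*,1]$ is at least
$$
g(\sqrt t\,)-g(\sqrt{x_*t}\,)-3\eta\lambda\sqrt t
\ \ge\ g\bigl((1-\sqrt{x_*}\,)\sqrt t\,\bigr)-3\eta\lambda\sqrt t
\ \ge\ (c-3\eta)\lambda\sqrt t,
$$
by \eqref{super} and \eqref{gbound}, with $c$ depending only on $F$. We take
$\eta$ so small that this is positive. Then $\Bc(t)$ meets $(x_*,1]$ for all
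$t\ge\tau_0$, which proves Step~1.

It follows that a light bin opened after time $\tau_0$ ceases to be light as
soon as it receives a second item.

\medskip
\emph{Step 2: just before any arrival after time $\tau_1$, the set $\Bc$ meets
$(b-\delta,b]$ for every $b\in[\delta,1]$.}
Form a \emph{delayed} configuration from the input as follows. For each pair
with $t'>\tau_0$, move the partner from $(x',t')$ to $(x',t^+)$. There is at
most one pair with $t'\le\tau_0<t$; delete its absorbed item.

Let $U$ be an upper-left set of a rectangle $R$. At most two of the moved points
cross the top or bottom of $R$. Any other moved point can enter $U$ but cannot
leave it, and by $(*)$ at most $L(R)$ of them enter. Thus $S(U)$ changes by at
most $L(R)+3\le2\eta\psi(R)$. This holds for every $U$, including $U=R$, so the
delayed configuration is $3\eta$-regular.

Let $\Gc''$ be its queue, started empty at time $\tau_0$. By Lemma~\ref{L:dense}
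it suffices to show that $\Gc''\subseteq\Bc$ just before each arrival. Again we
use induction. The arrival time of a moved partner changes neither set, the
deleted item only enlarges $\Bc$, and items not involved in the construction are
covered by Lemma~\ref{L:queue}(iii).

It remains to consider an absorbed item $(x,t)$ whose partner $(x',t')$ was
moved. At time $t'$ the set $\Bc$ had no member greater than $x'$. By Step~1,
the partner was alone in the light bin between times $t'$ and $t$. No large item
with position greater than $x'$ arrived in that period, for it would have been
absorbed. Each residue created in that period was smaller than the member it
replaced. Hence, just before time $t$, neither $\Bc$ nor its subset $\Gc''$ has
a member greater than $x'$. So the position $x$, which is added to $\Gc''$ at
time $t$, is the one removed at time $t^+$. The net effect on $\Gc''$ is nil,
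while $\Bc$ grows. This proves Step~2.

\medskip
\emph{Step 3: counting the bins.}
Consider a small item that arrives after time $\tau_1$. By Step~2, if it does
not overflow then it uses a member of $\Bc$ within $\delta$ of its own position.
By \eqref{lip}, the residue is then at most $\kappa^2\delta$. If it overflows,
its position exceeds $1-\delta$.

Consequently, a light bin opened after time $\tau_1$, unless it is still light
at the end, receives as its second item either an overflowing item or an
absorbed item, and both of its first two items have positions above $1-\delta$.
Their sizes are within $\kappa\delta/2$ of $1/2$, so the residue is at most
$2\kappa^2\delta$. The bin that is light at time $\tau_1$, if any, receives at
most two more items while light. Define the strips
$$
Q':=(0,2\kappa^2\delta]\times(0,n],\qquad Q'':=(1-\delta,1]\times(0,n].
$$
We have shown that, with $O(\tau_1)$ exceptions, the residues lie in $Q'$ and
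the absorbed items lie in $Q''$.

Let $\Omega$ be the number of overflows of \BF, let $A$ be the number of
absorbed items, and let $K$ be the number of bins opened by small items. By the
description of the light bins, $\Omega+A=2K+O(\tau_1)$. There are
$\frac12(n+S(Q_n))$ large items, and all but $A$ of them open a bin. Therefore
\begin{equation}\label{count}
B_n=\tfrac12\bigl(n+S(Q_n)\bigr)-A+K
=\tfrac12\bigl(n+S(Q_n)+\Omega-A\bigr)+O(\tau_1).
\end{equation}

Write $\widetilde S$ for sums of signs in the modified configuration whose queue
is $\Bc$. By Lemma~\ref{L:queue}(ii),
\begin{equation}\label{Omega}
\Omega=\max_f\bigl(-\widetilde S(Q_n\setminus U_f)\bigr).
\end{equation}
The modification deletes $A$ plus points and inserts only plus points. So
$\widetilde S\ge S-A$ on every set, and
\begin{equation}\label{upper}
\Omega-A\le D_n-S(Q_n).
\end{equation}
For the opposite inequality, let $U$ attain $D_n$ and put
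$U^*:=(U\cup Q')\setminus Q''$. This is again an upper-left set. Its complement
contains $Q''$ and avoids $Q'$, so \eqref{Omega} gives
$$
\Omega\ge-S(Q_n\setminus U^*)+A-O(\tau_1)=S(U^*)-S(Q_n)+A-O(\tau_1).
$$
Moreover, by regularity and \eqref{gbound},
$$
D_n-S(U^*)\le D(Q')-S(Q')+D(Q'')=O\bigl(\lambda\sqrt{\delta n}\,\bigr).
$$
Since $\sqrt{\delta n}=n^{9/20}\ge\tau_1$, the two sides of \eqref{upper} differ
by $O(\lambda n^{9/20})$. Substituting in \eqref{count} yields \eqref{compare}.
\end{proof}

\begin{remark}\label{R:mean}
We have not tried to optimize the exponent $9/20$; what matters below is that it
is less than $1/2$. The law of $D_n$ does not depend on $F$. Hence
$\EE W_n=\frac12\EE D_n+O(n^{0.46})$ is the same for all densities satisfying
\eqref{density}, up to the error term.
\end{remark}

We now supply the two postponed proofs.

\begin{proof}[Proof of Lemma~\ref{L:regular}]
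Conditioning $\Pi$ to have $n$ points in $Q_n$ multiplies probabilities by
$O(n^{1/2})$. As $\lambda^2/\ln n\to\infty$, it suffices to treat $\Pi$. The
bound on the number of early items is then a Chernoff bound.

Consider first the $O(n^4)$ rectangles in $Q_n$ with corners in the grid
$n^{-1}\mathbf{Z}\times\mathbf{Z}$. The variables $D(R)$, $S(R)$ and $L(R)$
satisfy the hypothesis of Lemma~\ref{L:conc} with
$\alpha=\max(|R|,n^{1/20})$. Each is therefore within $\eta\psi(R)/2$ of its
mean, except with probability $Ce^{-c\lambda^2}$. The means are
$g(|R|^{1/2})$, $0$ and $O(|R|^{1/2})=o(\psi(R))$. The last of these follows
from the first moment bound $P(L(R)\ge k)\le|R|^k/(k!)^2$.

The grid divides $Q_n$ into $n$ vertical strips and into $n$ horizontal strips,
all of area~$1$. Except with probability $O(n\exp(-cn^{1/50}))$, each strip has
at most $n^{1/50}$ points. An arbitrary rectangle $R$ contains a grid rectangle
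$R'$, possibly empty, such that $R\setminus R'$ is covered by four strips.
Passing from $R'$ to $R$ changes each of the three variables by at most
$4n^{1/50}=o(\psi(R))$, and its mean by at most~$4$. Since
$\psi(R')\le\psi(R)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:dense}]
Suppose that the queue misses $(b-\delta,b]$ at time $t$. By
Lemma~\ref{L:queue}(i),
$$
D\bigl((0,b]\times(s,t]\bigr)=D\bigl((0,b-\delta]\times(s,t]\bigr).
$$
So the maximum on the left is attained by some $f$ with $f(0)=s$ and $f(x)=t$
for all $x>b-\delta$. We show that a maximizer cannot be so flat.

For $j\ge0$ put
$$
b_j:=(1-2^{-j})b,\qquad h_j:=t-f(b_j),\qquad R_j:=(b_j,b]\times(f(b_j),t].
$$
The part of $U_f$ to the right of $b_j$ attains $D(R_j)$, since otherwise it
could be replaced by a better upper-left set of $R_j$. Cutting this part at
$b_{j+1}$ gives
\begin{equation}\label{split1}
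D(R_j)\le D(R')+D(R_{j+1})+S(R''),
\end{equation}
where $R':=(b_j,b_{j+1}]\times(f(b_j),f(b_{j+1})]$ and
$R'':=(b_j,b_{j+1}]\times(f(b_{j+1}),t]$.

We claim that if $2^{-j}b\ge\delta$ and $h_j\ge4^{-j}h_0$, then
$h_{j+1}\ge h_j/4$. Under these assumptions
$r^2:=|R_j|\ge\delta^3h_0\ge n^{1/20}$, so $\psi\le\lambda r$ for all four
rectangles in \eqref{split1}. If $v:=h_{j+1}/h_j<1/4$, then
$$
|R'|^{1/2}+|R_{j+1}|^{1/2}
=r\left(\sqrt{\tfrac{1-v}2}+\sqrt{\tfrac v2}\,\right)
\le r\left(\sqrt{\tfrac38}+\sqrt{\tfrac18}\,\right)<\tfrac{29}{30}\,r.
$$
By regularity and \eqref{super}, the inequality \eqref{split1} then implies
$$
g(r)\le g(r)-g(r/30)+4\eta_0\lambda r.
$$
But $r\ge n^{1/40}$, so \eqref{gbound} gives $g(r/30)\ge c\lambda r$ with an
absolute constant $c$. This is a contradiction if $\eta_0<c/4$, and the claim
follows.

By induction, $h_j>0$ for the first $j$ with $2^{-j}b<\delta$. For this $j$,
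however, $b_j>b-\delta$ and thus $h_j=0$. This contradiction proves the lemma.
\end{proof}

\section{Approximating $D_n$ by a sum}\label{S:sum}

We next show that the boundary of an optimal upper-left set stays near the
diagonal. For a rectangle $R$, let $T(R)$ be the triangle above its increasing
diagonal. For $0<w\le1$, the \emph{$w$-band} of $R$ consists of the points of
its closure whose vertical distance from that diagonal is at most $w$ times the
height of $R$. Let $D^w(R)$ be the maximum of $S(U_f)$ over those $f$ whose
graph lies in the $w$-band, and put
$$
Y(R):=D(R)-S(T(R)),\qquad Y^w(R):=D^w(R)-S(T(R)).
$$
Then $0\le Y^w(R)\le Y(R)$, and $Y^w(R)$ depends only on the points in the band.
We write $D_n^w$ and $Y_n^w$ for these variables in the case of the input, with
$R=Q_n$.

\begin{theorem}\label{T:band}
Fix $0<\beta<1/2$ and let $w:=(\ln n)^{-\beta}$. For all $p$ and $k$,
\begin{equation}\label{band}
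\|D_n-D_n^w\|_p=O\bigl(n^{1/2}(\ln n)^{-k}\bigr),\qquad
\|Y_n^w-\EE Y_n^w\|_p=O\bigl((nw)^{1/2}\bigr).
\end{equation}
\end{theorem}

The proof compares the mean cost of a detour with the size of the fluctuations.
This is the usual way to bound transversal deviations in first- and last-passage
percolation \cite{NP,Joh}. A narrower band then gives smaller fluctuations, and
the argument can be repeated. A feedback of this kind is used by Otto, Palmieri
and Wagner~\cite{OPW} for a related Gaussian variational problem.

\begin{proof}
We begin with $\Pi$ in the square $Q=(0,r]^2$, where $r\to\infty$, and we write
$\ell:=\ln(r^2)$. Call $\gamma\in[0,1/2)$ \emph{admissible} if, for every $p$,
\begin{equation}\label{adm}
\sup_{|R|\le r^2}\|Y(R)-\EE Y(R)\|_p=O\bigl(r\ell^{-\gamma/2}\bigr).
\end{equation}
By Lemma~\ref{L:conc}, $0$ is admissible. Suppose that $\gamma$ is admissible,
and let
\begin{equation}\label{step}
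0<\beta<\tfrac38+\tfrac14\gamma,\qquad w:=\ell^{-\beta}.
\end{equation}
Note that $\beta<1/2$. We first prove that, for every $k$,
\begin{equation}\label{exit}
P\bigl(D(Q)\ne D^w(Q)\bigr)=O(\ell^{-k}).
\end{equation}

Let $\theta:=1/\lceil1024\,w^{-4}\rceil$. On the event in \eqref{exit}, a
maximizer $f$ has $|f(x)-x|>wr$ for some $x$. Round $x/r$ to a multiple of
$\theta$, upwards if $f(x)>x$ and downwards otherwise. Since $f$ is monotone, we
obtain multiples $u\in[0,1]$ and $v\in[0,1-\theta]$ of $\theta$ such that
$$
vr\le f(ur)\le(v+\theta)r,\qquad d:=|u-v|\ge w-2\theta\ge w/2.
$$
Define
\begin{gather*}
R_1:=(0,ur]\times(0,(v+\theta)r],\qquad R_2:=(ur,r]\times(vr,r],\\
R_3:=(0,ur]\times((v+\theta)r,r].
\end{gather*}
Cutting $U_f$ at $ur$ gives $D(Q)\le D(R_1)+D(R_2)+S(R_3)$. Equivalently,
\begin{equation}\label{split2}
Y(Q)\le Y(R_1)+Y(R_2)+Z,
\end{equation}
where
$$
Z:=S\bigl(T(R_1)\cup T(R_2)\cup R_3\bigr)-S(T(Q)).
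$$

We estimate the probability of \eqref{split2} for fixed $u$ and $v$. The two
sets in the definition of $Z$ have a symmetric difference of area at most
$(d+\theta)r^2\le2dr^2$. Thus $\EE Z=0$ and $\|Z\|_p=O(rd^{1/2})$. Next,
$$
1-\sqrt{uv}-\sqrt{(1-u)(1-v)}
=\tfrac12\bigl(\sqrt u-\sqrt v\bigr)^2
+\tfrac12\bigl(\sqrt{1-u}-\sqrt{1-v}\bigr)^2\ge\tfrac14d^2,
$$
and $\sqrt\theta\le w^2/32\le d^2/8$. Hence
$|R_1|^{1/2}+|R_2|^{1/2}\le(1-d^2/8)r$. Since $\EE Y(R)=g(|R|^{1/2})$, it
follows from \eqref{super} and \eqref{gbound} that
$$
\EE\bigl(Y(Q)-Y(R_1)-Y(R_2)-Z\bigr)\ge g(rd^2/8)\ge c\,rd^2\ell^{3/4}.
$$
By \eqref{adm} and the inequalities of Minkowski and Markov, the probability of
\eqref{split2} is therefore at most
$$
C\left(\frac{\ell^{-\gamma/2}+d^{1/2}}{d^2\ell^{3/4}}\right)^p
\le C\left(\ell^{2\beta-\gamma/2-3/4}+\ell^{3\beta/2-3/4}\right)^p.
$$
Both exponents of $\ell$ are negative by \eqref{step}. There are
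$O(w^{-8})=O(\ell^4)$ choices of $(u,v)$, and $p$ is arbitrary. This proves
\eqref{exit}.

We have $0\le D(Q)-D^w(Q)\le Y(Q)$, and $\|Y(Q)\|_{2p}=O(r\ell)$ by
\eqref{gbound} and Lemma~\ref{L:conc}. So \eqref{exit} and the Cauchy--Schwarz
inequality give the first of the two estimates
\begin{equation}\label{poisson}
\|D(Q)-D^w(Q)\|_p=O(r\ell^{-k}),\qquad
\|Y^w(Q)-\EE Y^w(Q)\|_p=O(rw^{1/2}).
\end{equation}
The second is Lemma~\ref{L:conc}, because the band has area at most $2wr^2$.

Adding these estimates gives $\|Y(Q)-\EE Y(Q)\|_p=O(r\ell^{-\beta/2})$. It
follows that $\beta$ is admissible. (In \eqref{adm}, use this bound when
$|R|\ge r$, and Lemma~\ref{L:conc} when $|R|<r$.) The supremum $\gamma^*$ of the
admissible numbers thus satisfies $\gamma^*\ge\frac38+\frac14\gamma^*$, so
$\gamma^*=1/2$. Consequently every $\beta\in(0,1/2)$ satisfies \eqref{step} for
some admissible $\gamma$, and \eqref{poisson} holds for all such~$\beta$.

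By an area-preserving rescaling, \eqref{poisson} also holds for $Q_n$, with
$r=n^{1/2}$. Finally, take a sequence of independent signed uniform points in
$Q_n$. Its first $n$ terms represent the input, and its first $N$ terms
represent $\Pi$, where $N$ is an independent Poisson variable with mean $n$.
Passing from one to the other changes each of $D(Q_n)$, $D^w(Q_n)$ and
$S(T(Q_n))$ by at most the maximum of $|S(U_f)|$ computed for the $m:=|N-n|$
extra points. Given $N$, this maximum has $L^p$-norm $O(m^{1/2}\ln(m+2))$, by
\eqref{LS} and the bounded differences inequality. Its unconditional $L^p$-norm
is then $O(n^{1/4}\ln n)$, and \eqref{band} follows.
\end{proof}

\section{The variance and the Kolmogorov--Smirnov distance}\label{S:KS}

Let $\Phi$ be the standard normal distribution function, and write
$\dks(X,\Phi):=\sup_z|P(X\le z)-\Phi(z)|$. Define
$$
\sigma_B^2:=\frac18,\qquad
\sigma_W^2:=\frac1{24}+\int_0^1\bigl(F^{-1}(u)-u\bigr)^2\,du.
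$$
Our main result is the following.

\begin{theorem}\label{T:main}
Assume \eqref{density}, and let $(X_n,\sigma)$ be either $(B_n,\sigma_B)$ or
$(W_n,\sigma_W)$. For every $\eps>0$,
$$
\Var X_n=\sigma^2n+O\bigl(n(\ln n)^{\eps-1/2}\bigr)
$$
and
$$
\dks\left(\frac{X_n-\EE X_n}{\sigma\sqrt n},\Phi\right)
=O\bigl((\ln n)^{\eps-1/2}\bigr).
$$
Moreover, all moments of $(X_n-\EE X_n)/(\sigma\sqrt n)$ converge to those of
the standard normal law.
\end{theorem}

\begin{proof}
We may assume that $\eps<1/2$. Put $w:=(\ln n)^{\eps-1/2}$. We have
$$
D_n=S(T(Q_n))+Y_n^w+(D_n-D_n^w),\qquad
s_i=\tfrac12+\xi_i\bigl(\tfrac12-G^{-1}(x_i)\bigr).
$$
Hence Theorems~\ref{T:compare} and~\ref{T:band} give
\begin{equation}\label{linear}
X_n-\EE X_n=\sum_{i=1}^n a(x_i,t_i/n)\,\xi_i
+\tfrac12\bigl(Y_n^w-\EE Y_n^w\bigr)+\rho_n,
\end{equation}
where $\|\rho_n\|_p=O(n^{1/2}(\ln n)^{-k})$ for all $p$ and $k$. Here $a$ is, in
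the two cases,
$$
a_B(x,u):=\tfrac12\mathbf 1(u>x)\qquad\text{or}\qquad
a_W(x,u):=G^{-1}(x)-\tfrac12\mathbf 1(u\le x).
$$
Both functions are bounded by $1/2$ in absolute value. Integrating over the unit
square, $\iint a_B^2=1/8$ and
$$
\iint a_W^2=\int_0^1\left[\Bigl(G^{-1}(x)-\frac x2\Bigr)^2
+\frac{x(1-x)}4\right]dx=\sigma_W^2,
$$
where we used $G^{-1}(x)=F^{-1}(x/2)$ and the symmetry of $F$.

The sum in \eqref{linear} does not depend on the order of the points, so it is a
sum of $n$ independent, identically distributed, bounded variables with mean $0$
and variance $\sigma^2$. The other two terms are $o(n^{1/2})$ in every $L^p$.
This proves asymptotic normality and the convergence of moments.

To obtain the rates we use the fact that $Y_n^w$ ignores the signs outside the
band. Let $\Fc$ be the $\sigma$-field generated by all the points $(x_i,t_i)$
and by the signs of those in the $w$-band. Write \eqref{linear} as
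$$
X_n-\EE X_n=Z+Z'+\rho_n,
$$
where $Z$ is the part of the sum that comes from points outside the band. Then
$Z'$ is $\Fc$-measurable, and by Theorem~\ref{T:band},
\begin{equation}\label{inside}
\EE Z'=0,\qquad \EE(Z')^2=O(nw).
\end{equation}
Given $\Fc$, the variable $Z$ is a weighted sum of independent fair signs. Its
conditional variance $V$ is the sum of $a(x_i,t_i/n)^2$ over the points outside
the band. This is a sum of $n$ independent bounded variables with mean
$\sigma^2-O(w)$, so
\begin{equation}\label{outside}
\EE|V-\sigma^2n|=O(nw).
\end{equation}
Thus $\Var(Z+Z')=\EE V+\EE(Z')^2=\sigma^2n+O(nw)$. Adding $\rho_n$ changes this
by $O(nw)$, which proves the variance estimate.

By \eqref{outside}, the event $V\ge\sigma^2n/2$ has probability $1-O(w)$. On
this event the Berry--Esseen theorem gives, uniformly in $z$,
\begin{align*}
P\bigl(Z+Z'\le z\sigma\sqrt n\,\big|\,\Fc\bigr)
&=\Phi\left(\frac{z\sigma\sqrt n-Z'}{\sqrt V}\right)+O(n^{-1/2})\\
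&=\Phi\left(z-\frac{Z'}{\sigma\sqrt n}\right)
+O\left(\frac{|V-\sigma^2n|}n+n^{-1/2}\right).
\end{align*}
Since $\Phi''$ is bounded, Taylor's formula and \eqref{inside} show that the
first term in the last line has mean $\Phi(z)+O(w)$. Together with
\eqref{outside} this gives $\dks((Z+Z')/(\sigma\sqrt n),\Phi)=O(w)$. Finally,
$P(|\rho_n|>w\sqrt n)=O(w)$ and $\Phi'$ is bounded, so adding $\rho_n$ increases
the distance by $O(w)$.
\end{proof}

By Remark~\ref{R:mean} and \eqref{LS}, the standard deviation of the waste is of
smaller order than its mean. More precisely, we have the following.

\begin{corollary}
$\|W_n/\EE W_n-1\|_2=\Theta\bigl((\ln n)^{-3/4}\bigr)$. \qed
\end{corollary}

\begin{problem}
Is the number of bins used by \texttt{First Fit} on uniform items also
asymptotically normal, with variance of order $n$? Our proof does not apply,
because the matching associated with \texttt{First Fit} is not a maximum one.
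\end{problem}

\section{Joint distributions}\label{S:joint}

The representation \eqref{linear} also gives joint limits. First, $B_n$ and
$W_n$ are jointly asymptotically normal, with covariance asymptotic to
$n\iint a_Ba_W$. For uniform items
$$
\iint a_Ba_W=\frac14\int_0^1x(1-x)\,dx=\frac1{24}=\sigma_W^2.
$$
In this case the correlation of $B_n$ and $W_n$ tends to $1/\sqrt3$, and the
waste is asymptotically independent of the total size $B_n-W_n$ of the items.

Second, we can follow a single infinite list through time.

\begin{theorem}\label{T:joint}
For every $\eps>0$,
\begin{equation}\label{index}
\left\|B_n-\EE B_n-\frac12\sum_{i=1}^n\xi_i\,\mathbf 1(x_i<i/n)\right\|_2
=O\bigl(n^{1/2}(\ln n)^{\eps-1/4}\bigr).
\end{equation}
The finite-dimensional distributions of
$n^{-1/2}(B_{\lfloor nu\rfloor}-\EE B_{\lfloor nu\rfloor})$, $u>0$, converge to
those of a centered Gaussian process with covariance $u^2/(8v)$ for $u\le v$.
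\end{theorem}

\begin{proof}
By \eqref{linear} and Theorem~\ref{T:band}, \eqref{index} holds with $t_i/n$ in
place of $i/n$. The signs, positions and times are independent, so the
difference between the two sums has second moment
$$
\sum_{i=1}^n\EE|t_i-i|/n=O(n^{1/2}).
$$
This proves \eqref{index}.

Now apply \eqref{index} at each of finitely many times $\lfloor nu\rfloor$. The
approximating sums are built from the same independent pairs $(\xi_i,x_i)$ and
have bounded terms. For $u\le v$ their covariance is
$$
\frac14\sum_{i\le nu}\frac{i}{\lfloor nv\rfloor}\sim\frac{nu^2}{8v}.
$$
The multivariate Lindeberg theorem completes the proof.
\end{proof}

\begin{remark}
The limit process can be written as $\mathsf B(u^3)/(\sqrt8\,u)$, with
$\mathsf B$ a standard Brownian motion. Formula \eqref{index} explains why its
increments are not independent. Item $i$ contributes $\pm1/2$ to the
approximating sum when it arrives, and drops out of the sum once the length of
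the list reaches $i/x_i$.
\end{remark}

\end{document}
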